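\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}_\e}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\Ge}{\Gamma_\e}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmin}{R_{\min}}
\newcommand{\rmax}{R_{\max}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\per}{\mathrm{per}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

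\title{Rigorous derivation of an effective electrokinetic model for a charged porous medium with freely evolving microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenise the Stokes--Nernst--Planck--Poisson system in an array of charged spherical grains which grow or shrink through precipitation and dissolution of the transported ions. The Debye length has the same order $\e$ as the grains. Hence both the pore space and the electric double layers inside it are unknown and oscillate on the pore scale. We allow any number of ionic species, arbitrary valences and diffusivities, arbitrarily large data of bounded free energy, and any finite time interval. We construct weak microscopic solutions and prove that a subsequence converges to a weak solution of a micro--macro model. In this model, a Poisson--Boltzmann problem on an evolving cell determines the storage terms and an Onsager tensor, which couples Darcy flow and ionic fluxes. The result is unconditional in two dimensions, and in three dimensions without fluid flow. For three-dimensional flow we assume that the advective flux is uniformly integrable. Earlier convergence results for freely evolving grains concern uncharged solutes, and those published for this electrostatic scaling concern linearised equations in a rigid medium.
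\end{abstract}

\paragraph{MSC2020 subject classification:} 35B27, 35Q35, 35R35, 76S05, 76W05, 78A57

\section{Introduction}

Minerals dissolve into pore water, and precipitate from it, in the form of ions, and pore walls usually carry an electric charge. This is the situation in clay barriers, in cement paste and in ion-exchange membranes affected by scaling. The pores of such materials can be as narrow as the Debye length, so that the double layers extend across them. A change of the grain size then changes the double layers, and these control the flow and the supply of ions to the reaction. An effective model has to follow both microstructures at once.

\paragraph{Literature overview}
Precipitation and dissolution with moving pore walls were upscaled formally in \cite{vN}, and charged solutes in an evolving pore space in \cite{RNFK}. Convergence proofs for spherical grains with unknown radii were given in \cite{GP,WP} for reaction and diffusion. Gahn, Peter, Pop and Wiedemann \cite{GPPW} added Stokes flow and advection. Recent work treats dilute arrays of spheres \cite{EH} and membranes of evolving shape \cite{Ed}. To our knowledge, none of these rigorous results includes an electric field.

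For a rigid medium whose pores are comparable to the Debye length, formal two-scale expansions lead to a local Poisson--Boltzmann equilibrium and to Onsager relations \cite{MM,LC}. See also \cite{SB}, where scale separation of the chemical potentials is an assumption. Convergence was proved by Allaire, Mikeli\'c and Piatnitski \cite{AMP} for the stationary system linearised about an equilibrium. Their result was extended to non-ideal electrolytes in \cite{ABDMP} and to random media in \cite{MP}. Nonlinear time-dependent systems were homogenised in \cite{RMK,BGN,Bh}, in scalings where the limit concentrations are constant across each pore.

We treat the nonlinear system, with double layers on the pore scale, together with the unknown evolution of the grains.

\medskip\noindent\textbf{Highlights}
\begin{itemize}[itemsep=0pt]
\item Global weak solutions for ion transport and Stokes flow around charged, reacting grains
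\item A bound on the set where the double layer degenerates, valid for every configuration of radii
\item Strong two-scale compactness for oscillating concentrations, without upper or lower bounds on them and without well-prepared data
\item A limit model with Poisson--Boltzmann and Onsager cell problems on evolving cells
\end{itemize}

\paragraph{Content of the paper}
Our starting point is the compactness method of \cite{GPPW}, which builds on \cite{GP,WP}. There the conserved density is a product $J_\e u_\e$ of an oscillating weight, which depends on the solution, and a slowly varying factor. The equation controls the product in time, and the energy controls the factor in space. The radii, which determine the weight, are shown to be compact beforehand by comparing shifted copies of their ODE.

We regard the double layer as a second weight of this kind. Each concentration is written as $c_i=u_i e^{-z_i\tau}$, where $z_i$ is the valence and the scalar $\tau$ is fixed pointwise by $\sum_i z_iu_i=1$. The $u_i$ are Slotboom variables in a particular gauge, close to the equivalent bulk concentrations of \cite{MM}. Wherever $\tau$ is bounded, the dissipation controls $\nabla\sqrt{u_i}$.

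Unlike the Jacobian in \cite{GPPW}, the weight $e^{-z_i\tau}$ has no a priori bounds and does not obey an ODE. For instance, a layer of cells without counter-ions could block all transport. The main new step, Proposition~\ref{prop:bad}, shows that the set where $|\tau|$ is large has measure $O(\e^2)$ and can be cut off at bounded cost in $H^1$. We test Poisson's equation with piecewise linear functions of the concentrations, in the manner of Stampacchia, relative to two fixed barriers. A blow-up argument then identifies the weight as a continuous function of $u$ and the radius.

We also use three known devices: the free energy estimate for drift--diffusion systems \cite{GG}, the sign of the cross term in its dissipation (see e.g.\ \cite{GLMS}), and truncation about a median as in \cite{DCL}.

Section~\ref{sec:micro} introduces the microscopic model, and Section~\ref{sec:main} states the effective model and the results. Existence is proved in Section~\ref{sec:ex}, the estimates for the double layers in Section~\ref{sec:apriori}, and convergence in Section~\ref{sec:hom}. The appendices cover the cell problems and the unfolding operator.

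\paragraph{Basic notations}
Let $n\in\{2,3\}$, $\Omega=\R^n/\Z^n$, $\Omega_T=(0,T)\times\Omega$ and $Y=(-\frac12,\frac12)^n$. Fix $0<\rmin<\rmax<\frac12$. For $R\in[\rmin,\rmax]$ put
\[
Y_R^*=Y\setminus\overline{B_R(0)},\qquad \Gamma_R=\partial B_R(0),\qquad \cO_R=\R^n\setminus\bigcup_{k\in\Z^n}\overline{B_R(k)} .
\]
The normal $\nu$ points out of the fluid. Squares, roots and products such as $ue^{-z\tau}$ of vectors in $\R^N$ are taken componentwise. A function on a pore space, and likewise its gradient, is extended by zero. A tilde denotes instead the Sobolev extension of Lemma~\ref{lem:ext}. We abbreviate $L^p(0,T;X)$ by $L^pX$. Constants $C$ do not depend on $\e$.

\section{The microscopic model}\label{sec:micro}

\subsection{The microscopic model in the evolving domain}
Let $1/\e\in\mathbb N$. The function $R_\e(t,\cdot)$ takes values in $[\rmin,\rmax]$ and is constant on each cell $\e(k+Y)$. That cell contains a grain with centre $\e k$ and radius $\e R_\e$. We write $\Oe(t)$ for the complement of the grains in $\Omega$ and $\Ge(t)$ for its boundary.

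There are $N$ ionic species, with concentrations $c_{\e,i}\ge0$, valences $z_i$ and diffusivities $D_i$. The mineral has molar density $\beta$ and stoichiometric coefficients $\alpha_i$. Its rate of growth depends on the ion activity product $I(c)=\prod_i c_i^{\alpha_i}$. Every grain carries the same rescaled charge $-\Sigma$, so its surface density is $\sigma(R)=-\Sigma/|\Gamma_R|$.

\medskip\noindent\textbf{Problem P$_\e$.} Find $(c_\e,\phi_\e,v_\e,p_\e,R_\e)$ such that, with $\rho_\e=z\cdot c_\e$,
\begin{subequations}\label{micro}
\begin{align}
&\partial_tc_{\e,i}+\nabla\cdot j_{\e,i}=0,\quad j_{\e,i}=c_{\e,i}v_\e-D_i\big(\nabla c_{\e,i}+z_ic_{\e,i}(\nabla\phi_\e-E)\big)&&\text{in }\Oe(t),\\
&j_{\e,i}\cdot\nu+\e\,\partial_tR_\e\,c_{\e,i}=\e\beta\alpha_i\,g(I(c_\e),R_\e)&&\text{on }\Ge(t),\\
&-\e^2\Delta\phi_\e=\rho_\e\ \text{ in }\Oe(t),\qquad \e\,\partial_\nu\phi_\e=\sigma(R_\e)&&\text{on }\Ge(t),\label{poisson}\\
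&-\e^2\Delta v_\e+\nabla p_\e=\lambda\big(h+\rho_\e(E-\nabla\phi_\e)\big),\quad\nabla\cdot v_\e=0\ \text{ in }\Oe(t),\quad v_\e=0&&\text{on }\Ge(t),\label{stokes}\\
&\partial_tR_\e=\fint_{\Ge(t)\cap\e(k+Y)}g(I(c_\e),R_\e)&&\text{in }\e(k+Y),\label{ode}
\end{align}
\end{subequations}
and $(c_\e,R_\e)(0)=(c_\e^\ini,R_\e^\ini)$.

\medskip
Here $E$ is an applied electric field and $h$ is a body force. The parameter $\lambda\in\{0,1\}$ switches the flow on or off; $\lambda=0$ gives $v_\e=0$. The electrostatic scaling and the periodic outer boundary are those of \cite{AMP}, and the law for the radii is that of \cite{GPPW}. The no-slip condition corresponds to a reaction without net change of volume.

\subsection{The weak formulation}
We set
\begin{equation}\label{FE}
F_{\e,i}=2\nabla\sqrt{c_{\e,i}}+z_i\sqrt{c_{\e,i}}\,\nabla\phi_\e,\qquad
\mathcal E_\e(t)=\int_{\Oe(t)}\sum_i\ell(c_{\e,i})+\frac{\e^2}2|\nabla\phi_\e|^2,
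\end{equation}
where $\ell(a)=a\log a-a+1$. Spaces over $\Oe(t)$ are defined by the pull-back of Section~\ref{sec:trafo}.

\begin{definition}
A weak solution of \eqref{micro} consists of $R_\e$, Lipschitz in time with $R_\e(0)=R_\e^\ini$, and of functions with
\[
\sqrt{c_{\e,i}}\in L^\infty L^2\cap L^2H^1,\qquad\phi_\e\in L^2H^2,\qquad v_\e\in L^2H^1_0,\quad \nabla\cdot v_\e=0 .
\]
For a.e.\ $t$, equations \eqref{poisson} and \eqref{ode} hold, and \eqref{stokes} holds against solenoidal test fields. Moreover, for all $\varphi\in C^1([0,T]\times\Omega)$ with $\varphi(T)=0$,
\begin{equation}\label{weak}
\int_{\Omega_T}c_{\e,i}\partial_t\varphi+j_{\e,i}\cdot\nabla\varphi+\int_\Omega c^\ini_{\e,i}\varphi(0)=\e\beta\alpha_i\int_0^T\!\!\int_{\Ge(t)}g(I(c_\e),R_\e)\varphi .
\end{equation}
\end{definition}

\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
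\item $z_i\in\Z\setminus\{0\}$, $D_i>0$, $\alpha_i\in\mathbb N_0$, $\beta>0$ and $\Sigma>0$. At least one $z_i$ is positive, and the mineral is neutral: $z\cdot\alpha=0$.
\item $g$ is bounded and Lipschitz on $[0,\infty)\times[\rmin,\rmax]$, with $g(\cdot,\rmin)\ge0\ge g(\cdot,\rmax)$ and $g(0,\cdot)\le0$.
\item $h\in L^\infty(\Omega_T)^n$ and $E\in L^\infty(0,T;W^{1,\infty}(\Omega))^n$.
\item $R_\e^\ini$ is constant on cells, has values in $[\rmin,\rmax]$, and converges to $R^\ini$ in $L^1(\Omega)$.
\item $0\le c^\ini_{\e,i}\in L^2(\Oe(0))$ and $\int z\cdot c_\e^\ini=\Sigma$. The initial energies $\mathcal E_\e(0)$ are bounded, and $c_\e^\ini\rightharpoonup m^\ini$ in $L^1(\Omega)$.
\end{enumerate}
Positively charged grains are covered by changing all signs. An example for (A2) is $g=k(R)(I-I_\eq)/(I+I_\eq)$, with a Lipschitz function $k\ge0$ that vanishes at $\rmin$ and $\rmax$. Every bounded $m^\ini\ge0$ with $z\cdot m^\ini=\Sigma$ occurs in (A5): spread the mass of each cell uniformly over its pore space. Such data are not in local equilibrium.

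\subsection{Properties of the domain transformation}\label{sec:trafo}
We use the map from \cite{GPPW}. Let $\chi_0$ be a smooth nonincreasing function which equals $1$ on $[0,\rmax]$ and $0$ near $\frac12$. Then
\[
\psi(R;y)=y+(R-\rmax)\chi_0(|y|)\,y/|y|
\]
is a radial diffeomorphism of $Y^*_{\rmax}$ onto $Y_R^*$. It is smooth in $(R,y)$ and is the identity near $\partial Y$. Scaling it in each cell gives a map $\psi_\e(t,\cdot)$ from the domain $\hat\Omega_\e$ with all radii $\rmax$ onto $\Oe(t)$. Put
\[
J=\det\partial\psi_\e,\qquad A=J(\partial\psi_\e)^{-1}(\partial\psi_\e)^{-\top},\qquad\omega=\partial_t\psi_\e\circ\psi_\e^{-1}.
\]
Then $J$ and $A$ are uniformly bounded and uniformly positive. Since $|\partial_tR_\e|\le\sup|g|$,
\begin{equation}\label{trafo}
|\omega|\le C\e,\qquad|\partial_tJ|+|\partial_tA|\le C .
\end{equation}
With $\hat\varphi=\varphi\circ\psi_\e$, the transport and Poisson equations become
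\begin{align}
\langle\partial_t(J\hat c_{\e,i}),\hat\varphi\rangle&=\int_{\Oe(t)}(j_{\e,i}-c_{\e,i}\omega)\cdot\nabla\varphi-\e\beta\alpha_i\int_{\Ge(t)}g\,\varphi,\label{pullc}\\
\e^2\int_{\hat\Omega_\e}A\nabla\hat\phi_\e\cdot\nabla\hat\varphi&=\int_{\hat\Omega_\e}J\hat\rho_\e\hat\varphi+\e\,\sigma(\rmax)\int_{\partial\hat\Omega_\e}\hat\varphi.\label{pullphi}
\end{align}
The last term does not depend on time, because each grain keeps its charge.

\section{Main results and macroscopic model}\label{sec:main}

\begin{theorem}\label{thm:ex}
For every $\e$ and every $T>0$, problem \eqref{micro} has a weak solution with
\begin{equation}\label{energy}
\operatorname*{ess\,sup}_{0<t<T}\mathcal E_\e(t)+\int_{\Omega_T}\e^2|\nabla v_\e|^2+|F_\e|^2\le C .
\end{equation}
\end{theorem}

The macroscopic composition takes values in the closed convex set
\[
\cN=\{u\in[0,\infty)^N:\ z\cdot u=1\}.
\]
The constraint only fixes the additive constant in the local potential. For $u\in\cN$ and a radius $R$, let $\Psi(u,R)$ be the bounded periodic solution of the Poisson--Boltzmann problem
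\begin{equation}\label{PB}
-\Delta_y\Psi=\sum_iz_iu_ie^{-z_i\Psi}\ \text{ in }\cO_R,\qquad\partial_\nu\Psi=\sigma(R)\ \text{ on }\partial\cO_R .
\end{equation}
It defines the local concentrations, the weighted porosities and the cell masses,
\[
c^\eq(u,R)=ue^{-z\Psi},\qquad\theta_i(u,R)=\int_{Y_R^*}e^{-z_i\Psi}\,dy,\qquad m_i(u,R)=\theta_i(u,R)u_i .
\]
Given $\xi=(\xi_0,\dots,\xi_N)\in(\R^n)^{N+1}$, we seek periodic functions $w$, $\pi$ and, for each $i$ with $u_i>0$, $\eta_i$. With $d_i=\xi_i-\nabla_y\eta_i$, they solve
\begin{equation}\label{cell}
\begin{aligned}
-\Delta_yw+\nabla_y\pi=\lambda\Big(\xi_0+\sum_ic_i^\eq d_i\Big),\quad\nabla_y\cdot w=0,\quad\nabla_y\cdot\big(c_i^\eq(w+D_id_i)\big)&=0&&\text{in }\cO_R,\\
w=0,\qquad d_i\cdot\nu&=0&&\text{on }\partial\cO_R .
\end{aligned}
\end{equation}
Terms with $u_i=0$ are omitted. This is the cell problem of \cite{AMP}, now posed at a variable state. The Onsager tensor is
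\[
M(u,R)\xi=\int_{Y_R^*}\big(w,\ c_1^\eq(w+D_1d_1),\dots,c_N^\eq(w+D_Nd_N)\big)\,dy .
\]
Lemmas~\ref{lem:PB} and~\ref{lem:M} show that these objects are well defined and that $M$ is symmetric and nonnegative.

The macroscopic model for $u_0\in\cN$, the potential $\Phi_0$, the pressure $p_0$ and the radius $R_0$ is
\begin{subequations}\label{macro}
\begin{align}
\partial_t\big(\theta_i(u_0,R_0)u_{0,i}\big)+\nabla\cdot j_i^*&=-\beta\alpha_i|\Gamma_{R_0}|\,\partial_tR_0,\qquad\nabla\cdot v^*=0,\label{macroa}\\
\partial_tR_0&=g(I(u_0),R_0),\label{macrob}\\
(v^*,j_1^*,\dots,j_N^*)&=M(u_0,R_0)\,(h-\nabla p_0,\ z_1E-\nabla\mu_1,\dots,z_NE-\nabla\mu_N),\label{macroc}
\end{align}
\end{subequations}
where $\mu_i=\log u_{0,i}+z_i\Phi_0$. Integrating \eqref{PB} gives electroneutrality, $z\cdot m(u_0,R_0)=\Sigma$. Hence \eqref{macroa} contains the equation $\nabla\cdot\sum_iz_ij_i^*=0$ for $\Phi_0$.

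\begin{definition}\label{def:macro}
A weak solution of \eqref{macro} satisfies $u_0\in\cN$ and $R_0\in[\rmin,\rmax]$ a.e., and
\[
\sqrt{u_{0,i}}\in L^\infty L^2\cap L^2H^1,\quad\Phi_0\in L^2H^1,\quad p_0\in L^1W^{1,1},\quad v^*\in L^2(\Omega_T),\quad j_i^*\in L^1(\Omega_T).
\]
Equation \eqref{macroa} holds in distributions with initial value $m^\ini$. Equation \eqref{macrob} holds a.e.\ with $R_0(0)=R^\ini$. Equation \eqref{macroc} holds a.e., with $\nabla\mu_i=2\nabla\sqrt{u_{0,i}}/\sqrt{u_{0,i}}+z_i\nabla\Phi_0$ on $\{u_{0,i}>0\}$. Where $u_{0,i}=0$, the corresponding row and column of $M$ vanish.
\end{definition}

The unfolding operator $\T$ is recalled in Appendix~\ref{app:unf}.

\begin{theorem}\label{thm:hom}
Let $(c_\e,\phi_\e,v_\e,R_\e)$ be any weak solutions satisfying \eqref{energy}. Assume one of the following:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $n=2$;
\item $n=3$ and $\lambda=0$;
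\item $n=3$, $\lambda=1$, and $|c_\e||v_\e|$ is uniformly integrable on $\Omega_T$.
\end{enumerate}
Then there is a weak solution of \eqref{macro} such that, along a subsequence,
\begin{align*}
&\T c_\e\to c^\eq(u_0,R_0)\ \text{ in }L^1(\Omega_T\times Y),&&(R_\e,\partial_tR_\e)\to(R_0,\partial_tR_0)\ \text{ in }L^1(\Omega_T),\\
&v_\e\rightharpoonup v^*\ \text{ in }L^2(\Omega_T),&&j_{\e,i}\rightharpoonup j_i^*\ \text{ in }L^1(\Omega_T).
\end{align*}
\end{theorem}

\begin{remark}
In cases (a) and (b), the two theorems also give global weak solutions of \eqref{macro}. We do not claim uniqueness. The hypothesis in (c) holds if $c_\e$ is bounded in $L^r(\Omega_T)$ for some $r>2$. Our estimates yield only $r=5/3$ in three dimensions, and we have not been able to remove this hypothesis. It is not used in Theorem~\ref{thm:ex} or in Propositions~\ref{prop:bad}, \ref{prop:R} and~\ref{prop:eq}.
\end{remark}

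\section{Existence for the microscopic model}\label{sec:ex}

In this section $\e$ is fixed, and we drop it as an index of the unknowns.

\subsection{A truncated problem}
For $K\ge1$ let $[a]_K=\min\{a_+,K\}$ and $\rho_K=\sum_iz_i[c_i]_K$. In \eqref{micro} we replace $I(c)$ by $I(c_+)$, the force by $\lambda(h+\rho E-\rho_K\nabla\phi)$, and the flux by
\[
j_i=[c_i]_Kv-D_i\big(\nabla c_i+z_i[c_i]_K(\nabla\phi-E)\big).
\]

\begin{lemma}
The truncated problem has a solution with $c_i\ge0$, $\hat c_i\in L^2H^1$ and $\partial_t(J\hat c_i)\in L^2(H^1)'$.
\end{lemma}
\begin{proof}
We use the fixed-point scheme of \cite{GPPW}. Let $\hat c^\circ\in X=L^2(0,T;H^{3/4}(\hat\Omega_\e))^N$ be given.

First solve \eqref{ode} with the trace of $c^\circ$. By (A2), there is a unique solution, and it stays in $[\rmin,\rmax]$. Next solve \eqref{pullphi} with the charge $z\cdot c^\circ$ plus the spatial constant that makes it solvable. Then solve the Stokes problem with $c^\circ$ in the force. This gives
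\[
\|\nabla\phi(t)\|_{L^2}+\|v(t)\|_{H^1}\le C_{\e,K}(1+\|c^\circ(t)\|_{L^2}).
\]
Finally, solve the linear parabolic equation obtained from \eqref{pullc} by inserting $c^\circ$ in $[\cdot]_K$ and in $g$. Its unique solution $c=\mathcal F(c^\circ)$ satisfies
\[
\|\hat c(t)\|_{L^2}^2+\int_0^t\|\hat c\|_{H^1}^2+\|\partial_t(J\hat c)\|_{(H^1)'}^2\le C_{\e,K}\Big(1+\int_0^t\|\hat c^\circ\|_{L^2}^2\Big).
\]

By the Aubin--Lions lemma, $\mathcal F$ is compact on $X$. It is also continuous. Indeed, convergence in $X$ implies convergence of the traces, hence uniform convergence of $R$ and $L^2$-convergence of $\partial_tR$. The coefficients and data of the linear problems then converge, and uniqueness identifies the limits. Gronwall's lemma bounds all solutions of $c=\kappa\mathcal F(c)$ with $\kappa\in[0,1]$. Schaefer's theorem gives a fixed point.

At the fixed point $\int\rho$ is conserved, since $z\cdot\alpha=0$. So the added constant is zero. To prove $c_i\ge0$, test \eqref{pullc} with $\min\{c_i,0\}$. On $\{c_i<0\}$ we have $[c_i]_K=0$, and also $\alpha_ig\le0$ by (A2). Gronwall's lemma gives $\min\{c_i,0\}=0$.
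\end{proof}

Define $\ell_K$ by $\ell_K''=1/[\cdot]_K$ and $\ell_K(1)=\ell_K'(1)=0$. Then $\ell_K\ge\ell$, $\ell_K'\ge\log$, and
\begin{equation}\label{ellK}
a+\frac{a^2}{[a]_K}+|\ell_K(a)-a\ell_K'(a)|+(\ell'_K(a))_+\le C(1+\ell_K(a)).
\end{equation}
Let $\mathcal E_K$ be the energy \eqref{FE} with $\ell_K$ in place of $\ell$. Put $\mu_i=\ell_K'(c_i)+z_i\phi$ and $F_i^K=[c_i]_K^{1/2}\nabla\mu_i$.

\begin{lemma}\label{lem:EK}
With $C$ independent of $\e$ and $K$,
\[
\sup_t\mathcal E_K+\int_{\Omega_T}\e^2|\nabla v|^2+|F^K|^2\le C(1+\mathcal E_K(0)).
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{pullphi} in time shows that
\[
\frac d{dt}\frac{\e^2}2\int|\nabla\phi|^2=\langle\partial_t(J\hat\rho),\hat\phi\rangle-\frac{\e^2}2\int\partial_tA\nabla\hat\phi\cdot\nabla\hat\phi .
\]
Test \eqref{pullc} with $\mu_i$ and the Stokes equation with $v$. The term $\int\rho_Kv\cdot\nabla\phi$ cancels, $\int v\cdot\nabla c_i=0$, and $\phi$ drops out of the reaction term because $z\cdot\alpha=0$. We obtain
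\begin{align*}
\frac{d\mathcal E_K}{dt}+\e^2\|\nabla v\|_{L^2}^2+\sum_iD_i\|F_i^K\|_{L^2}^2
={}&\int v\cdot(h+\rho E)+\sum_i\int\big(D_iz_i[c_i]_KE-c_i\omega\big)\cdot\nabla\mu_i\\
&+\sum_i\int\partial_tJ\,\big(\ell_K(\hat c_i)-\hat c_i\ell_K'(\hat c_i)\big)-\frac{\e^2}2\int\partial_tA\nabla\hat\phi\cdot\nabla\hat\phi\\
&-\e\beta\int_{\Ge(t)}g\sum_i\alpha_i\ell_K'(c_i).
\end{align*}
Since $v$ vanishes on the boundary, $\int\rho E\cdot v=\e^2\int\nabla\phi\cdot\nabla(E\cdot v)$. By Lemma~\ref{lem:ext}, \eqref{trafo} and \eqref{ellK}, the volume terms on the right are at most
\begin{equation}\label{rhs}
C(1+\mathcal E_K)+C(1+\mathcal E_K)^{1/2}\big(\e\|\nabla v\|_{L^2}+\|F^K\|_{L^2}\big).
\end{equation}

Consider the surface term. Where $g>0$, (A2) gives $g\le C\min\{1,I\}$, so $-g\sum_i\alpha_i\ell_K'(c_i)\le-g\log I\le C$. Where $g\le0$, the same expression is at most $C\sum_i(\ell_K'(c_i))_+$. We have $|\nabla(\ell_K'(c_i))_+|\le|F_i^K|+|z_i||\nabla\phi|$. Hence the trace inequality of Lemma~\ref{lem:ext} bounds the surface term by \eqref{rhs} as well. Young's inequality and Gronwall's lemma give the claim.

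To justify the computation, test with $\ell_K'(c_i+\delta)+z_i\phi$ for $0<\delta<1$. We have $0\le[c_i+\delta]_K-[c_i]_K\le\delta\le[c_i+\delta]_K$. So replacing $[c_i]_K$ by $[c_i+\delta]_K$ in the flux costs at most $C\sqrt\delta\,(1+\|\nabla\phi\|_{L^2}+\|v\|_{L^2})$ times the square root of the regularised dissipation, and $O(\delta)$ in the force. These errors are absorbed, the other bounds are unchanged, and Fatou's lemma applies as $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
Since $c^\ini\in L^2$, we have $\mathcal E_K(0)\to\mathcal E_\e(0)$ as $K\to\infty$. Expanding the square and using \eqref{poisson},
\[
\|F^K\|_{L^2}^2=\sum_i\int\frac{|\nabla c_i|^2}{[c_i]_K}+z_i^2[c_i]_K|\nabla\phi|^2+\frac2{\e^2}\int\rho^2+\frac2\e\int_{\Ge(t)}\sigma\rho .
\]
The surface term is controlled by $C_\e\|c\|_{W^{1,1}}$, and $\|\nabla c_i\|_{L^1}\le\|c_i\|_{L^1}^{1/2}\|\nabla c_i/[c_i]_K^{1/2}\|_{L^2}$. It can therefore be absorbed. Hence, uniformly in $K$, $\sqrt c$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^6L^{18/7}$, $\rho$ in $L^2L^2$, $\phi$ in $L^2H^2$ (with mean zero), and $v$ in $L^2H^1_0$.

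Along a subsequence, the radii converge uniformly and their time derivatives converge weakly$*$. The products $J\hat c$ are bounded in $L^2W^{1,1}$, and their time derivatives in $L^1(H^3)'$. By \cite[Corollary~4]{Si} they converge in $L^1$. By interpolation, $\sqrt{\hat c}$ converges in $L^2H^{3/4}$, and both $\hat c$ and $[\hat c]_K$ converge to the same limit in $L^2L^{6/5}$. As $\hat v$ and $\nabla\hat\phi$ converge weakly in $L^2L^6$, we can pass to the limit in all the pulled-back equations.

Let $F'$ be the weak limit of $F^K$. From $[c_i]_K^{1/2}F_i^K=\nabla c_i+z_i[c_i]_K\nabla\phi$ we get $\sqrt{c_i}F_i'=\sqrt{c_i}F_i$. Moreover, $F_i=0$ a.e.\ on $\{c_i=0\}$. Thus $|F|\le|F'|$, and \eqref{energy} follows from Lemma~\ref{lem:EK} by lower semicontinuity.\qed

\section{A priori estimates for the microscopic solution}\label{sec:apriori}

For $c\in[0,\infty)^N$ put
\[
q^+(c)=\sum_{z_i>0}z_ic_i,\qquad q^-(c)=1+\sum_{z_i<0}|z_i|c_i .
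\]
If $q^+(c)>0$, let $\tau(c)$ be the unique real number for which
\[
u(c):=c\,e^{z\tau(c)}\in\cN .
\]
It exists because $t\mapsto z\cdot(ce^{zt})$ increases strictly from a nonpositive limit to $+\infty$. If $q^+(c)=0$, put $\tau(c)=+\infty$. The function $\tau$ is smooth where it is finite, and it tends to $+\infty$ as $q^+\to0$.

The defining equation reads $q^+(ce^{z\tau})=q^-(ce^{z\tau})$. Since $|z_i|\ge1$, it gives
\begin{equation}\label{tau}
|\tau(c)|\le\big|\log\big(q^+(c)/q^-(c)\big)\big| .
\end{equation}
Also $I(c)=I(u(c))$, because $z\cdot\alpha=0$.

We fix a number $\gamma\in(0,1]$ and two smooth periodic functions $G^\pm$ such that, for every $R\in[\rmin,\rmax]$,
\begin{equation}\label{barrier}
-\Delta G^+\ge\gamma,\quad-\Delta G^-\le\gamma^{-1}\quad\text{in }\cO_R,\qquad\partial_\nu G^-\le\sigma(R)\le\partial_\nu G^+\quad\text{on }\partial\cO_R .
\end{equation}
For $G^-$ take a large multiple of a function equal to $|y|$ on $\{\rmin\le|y|\le\rmax\}$. For $G^+$ take $\gamma G$, where $-\Delta G=1$ in $\cO_{\rmin}$ and $\gamma$ is small. This last choice uses $\sigma(R)\le\sigma(\rmax)<0$.

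\begin{proposition}\label{prop:bad}
There are constants $\tau_0,C>0$, depending only on $n,z,\Sigma,\rmin,\rmax$, with the following property. Let $\Oe$ be the pore space for any choice of radii in $[\rmin,\rmax]$. Let $\sqrt c\in H^1(\Oe)^N$, let $\phi\in H^2(\Oe)$ solve \eqref{poisson}, and define $F$ by \eqref{FE}. Then
\begin{equation}\label{bad}
\int_{\{|\tau(c)|>\tau_0\}}\frac{(1+|c|)^2}{\e^2}+|c||\nabla\phi|^2\le C\int_{\Oe}|F|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Put $G_\e^\pm=G^\pm(\cdot/\e)$ and $\varphi^\pm=\phi-G_\e^\pm$. By \eqref{poisson} and \eqref{barrier}, every $0\le\zeta\in W^{1,3/2}(\Oe)$ satisfies
\begin{equation}\label{subsuper}
\e^2\int\nabla\varphi^+\cdot\nabla\zeta\le\int(\rho-\gamma)\zeta,\qquad\e^2\int\nabla\varphi^-\cdot\nabla\zeta\ge\int(\rho-\gamma^{-1})\zeta .
\end{equation}
Note that $c\in W^{1,3/2}\cap L^3$ and $\nabla\phi\in L^6$, so all integrals below are finite. The functions $c^\pm=c\,e^{zG_\e^\pm}$ satisfy
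\begin{equation}\label{gradc}
\nabla c_i^\pm=-z_ic_i^\pm\nabla\varphi^\pm+e^{z_iG_\e^\pm}\sqrt{c_i}\,F_i .
\end{equation}
Choose $a\ge1$ with $a^{-1}c_i\le c_i^\pm\le ac_i$, and put $\kappa=\gamma/(4a^2)$ and $\Lambda=2a^2/\kappa$. We write $q^\pm$ for $q^\pm(c)$, so that $\rho=q^+-q^-+1$.

\emph{Step A: too few counter-ions.} Take $\zeta=(\kappa q^-(c^+)-q^+(c^+))_+$. On $\{\zeta>0\}$ we have $q^+\le\gamma q^-/4$, and therefore
\[
\gamma-\rho\ge\gamma q^--q^+\ge\gamma q^-/2 .
\]
On the same set, \eqref{gradc} gives $\nabla\zeta=b\nabla\varphi^++r$, where
\[
b=\kappa\sum_{z_i<0}z_i^2c_i^++\sum_{z_i>0}z_i^2c_i^+\ge|c|/C,\qquad|r|\le C|c|^{1/2}|F| .
\]
The first inequality in \eqref{subsuper} and Young's inequality yield
\[
\e^{-2}\int q^-\zeta+\int_{\{\zeta>0\}}|c||\nabla\varphi^+|^2\le C\int|F|^2 .
\]
On $\{q^-\ge\Lambda q^+\}$ we have $\zeta\ge\kappa q^-/(2a)$ and $q^-\ge(1+|c|)/C$. Also $|\nabla\phi|^2\le2|\nabla\varphi^+|^2+C\e^{-2}$. This proves the bound \eqref{bad} for the integral over $\{q^-\ge\Lambda q^+\}$.

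\emph{Step B: too many counter-ions.} Take $\zeta=(\kappa q^+(c^-)-q^-(c^-))_+$. On $\{\zeta>0\}$ we have $1\le q^-\le\gamma q^+/4$, and therefore $\rho-\gamma^{-1}\ge q^+/2$. Now $\nabla\zeta=-b\nabla\varphi^-+r$ there, again with $b\ge|c|/C$ and $|r|\le C|c|^{1/2}|F|$. The second inequality in \eqref{subsuper} yields
\[
\e^{-2}\int q^+\zeta+\int_{\{\zeta>0\}}|c||\nabla\varphi^-|^2\le C\int|F|^2 .
\]
On $\{q^+\ge\Lambda q^-\}$ we have $\zeta\ge\kappa q^+/(2a)$ and $q^+\ge(1+|c|)/C$. So the bound holds on this set too.

By \eqref{tau}, the two sets cover $\{|\tau(c)|>\tau_0\}$ for $\tau_0=\log\Lambda$.
\end{proof}

From now on we consider weak solutions satisfying \eqref{energy}. Inside the space-time pore domain we define
\[
\B_\e=\{|\tau(c_\e)|>\tau_0\},\qquad\G_\e=\{|\tau(c_\e)|<\tau_0+1\}.
\]
Fix $\chi\in C_c^\infty((-\tau_0-1,\tau_0+1);[0,1])$ with $\chi=1$ on $[-\tau_0,\tau_0]$. Let $\tau_\e$ be $\tau(c_\e)$ truncated at $\pm(\tau_0+1)$, and put
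\[
\chi_\e=\chi(\tau_\e),\qquad S_\e=\chi_\e\sqrt{u(c_\e)},\qquad\Phi_\e=\phi_\e-\tau_\e ,
\]
with $S_\e=0$ outside $\G_\e$. Then
\begin{equation}\label{factor}
z\cdot S_\e^2=\chi_\e^2,\qquad c_\e=S_\e^2e^{-z\tau_\e}\quad\text{outside }\B_\e .
\end{equation}

\begin{corollary}\label{cor:grad}
We have $\|S_\e\|_{L^\infty L^2}+\e\|\nabla\tau_\e\|_{L^2(\Omega_T)}\le C$ and
\begin{equation}\label{grad}
\int_{\Omega_T}|\nabla S_\e|^2+|\nabla\chi_\e|^2+\one_{\G_\e}(1+|c_\e|)|\nabla\Phi_\e|^2+\one_{\B_\e\cap\G_\e}|\nabla\phi_\e|^2+\one_{\B_\e}\frac{(1+|c_\e|)^2}{\e^2}\le C .
\end{equation}
\end{corollary}
\begin{proof}
Write $u=u(c_\e)$. On $\G_\e$ the quantities $|u|$ and $|c_\e|$ are comparable, and they are bounded below because $z\cdot u=1$. Implicit differentiation gives $|\partial\tau/\partial\sqrt{c_i}|\le C|c|^{-1/2}$ there. Hence $\tau_\e$, $\chi_\e$ and $S_\e$ are Lipschitz functions of $\sqrt{c_\e}$, and they belong to $L^2H^1$.

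On $\G_\e$ the chain rule gives
\begin{equation}\label{gauge}
e^{z_i\tau_\e/2}F_{\e,i}=2\nabla\sqrt{u_i}+z_i\sqrt{u_i}\,\nabla\Phi_\e .
\end{equation}
Square this and sum over $i$. The mixed term is $2\nabla(z\cdot u)\cdot\nabla\Phi_\e=0$. Thus
\[
|\nabla\sqrt u|^2+(1+|c_\e|)|\nabla\Phi_\e|^2\le C|F_\e|^2\quad\text{on }\G_\e .
\]
Next, $\nabla\tau_\e=\one_{\G_\e}(\nabla\phi_\e-\nabla\Phi_\e)$, and $\nabla\chi_\e$ vanishes outside $\B_\e\cap\G_\e$. So
\[
(1+|c_\e|)|\nabla\chi_\e|^2\le C\one_{\B_\e}|c_\e||\nabla\phi_\e|^2+C|F_\e|^2 .
\]
All claims now follow from \eqref{bad} and \eqref{energy}.
\end{proof}

\begin{lemma}\label{lem:UI}
The sequence $c_\e$ is uniformly integrable on $\Omega_T$. Under the hypotheses of Theorem~\ref{thm:hom}, so are $c_{\e,i}v_\e$ and $j_{\e,i}$.
\end{lemma}
\begin{proof}
The first claim follows from the bound on $\ell(c_{\e,i})$. With $H_{\e,i}=z_i\sqrt{c_{\e,i}}E-F_{\e,i}$, which is bounded in $L^2$, we have
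\begin{equation}\label{flux}
j_{\e,i}=c_{\e,i}v_\e+D_i\sqrt{c_{\e,i}}\,H_{\e,i}.
\end{equation}
The second summand is thus uniformly integrable. Only the first summand in case (a) remains.

Let $n=2$ and $f=(|S_\e|-L)_+$ for large $L$. The entropy bound gives $\|f\|^2_{L^\infty L^2}\le C/\log L$. Ladyzhenskaya's inequality for $\tilde f$ and \eqref{grad} give $\int_{\Omega_T}f^4\le C/\log L$. By \eqref{factor}, $|c_\e|^2\le C|S_\e|^4+\one_{\B_\e}|c_\e|^2$, and the last term tends to zero in $L^1$. So $|c_\e|^2$ is uniformly integrable. Finally, $v_\e$ is bounded in $L^2$ by Lemma~\ref{lem:ext}.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:hom}

We pass to subsequences without changing notation.

\subsection{Compactness results for the microscopic solutions}
We call a sequence $f_\e$ on $\Omega_T$ \emph{equicontinuous in space} if
\[
\lim_{\delta\to0}\ \limsup_{\e\to0}\ \sup_{|a|\le\delta}\int_{\Omega_T}\min\{1,|f_\e(t,x+a)-f_\e(t,x)|\}=0 .
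\]
This holds for sequences that are bounded in $L^2H^1$ or convergent in $L^1$. It survives perturbations that tend to zero in measure. For sequences bounded in $L^1$, it also survives composition with a function that is continuous on a closed set containing their values. The next lemma is a form of the Kolmogorov--Simon criterion.

\begin{lemma}\label{lem:comp}
Let $f_\e$ be uniformly integrable and equicontinuous in space. Suppose that for each $\varphi\in C^\infty(\Omega)$ the function $t\mapsto\int_\Omega f_\e\varphi$ is bounded in $W^{1,1}(0,T)$, up to an error tending to zero in $L^1(0,T)$. Then a subsequence converges in $L^1(\Omega_T)$.
\end{lemma}
\begin{proof}
Along a diagonal subsequence, all spatial Fourier coefficients converge in $L^1(0,T)$. Hence the convolution of $f_\e$ with the $L$-th Fej\'er kernel converges in $L^1(\Omega_T)$ for each $L$. By the first two hypotheses, the upper limit of its $L^1$-distance from $f_\e$ tends to zero as $L\to\infty$. So the subsequence is Cauchy.
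\end{proof}

Let $\bar S_\e(t,x)$ be the mean of $\T S_\e(t,x,\cdot)$ over $Y^*_{\rmax}$. Let $\bar u_\e$ be the point of $\cN$ nearest to $\bar S_\e^2$. Poincar\'e's inequality on a cell and \eqref{grad} give
\begin{equation}\label{Sbar}
\|\T\tilde S_\e-\bar S_\e\|_{L^2(\Omega_T;H^1(Y))}+\|\tilde S_\e-\bar S_\e\|_{L^2(\Omega_T)}\le C\e .
\end{equation}
Thus $\bar S_\e$, $\bar u_\e$ and $I(\bar S_\e^2)$ are equicontinuous in space. As in \cite{GPPW}, this is enough for the compactness of the radii.

\begin{proposition}\label{prop:R}
We have $r_\e:=\partial_tR_\e-g(I(\bar S_\e^2),R_\e)\to0$ in $L^1(\Omega_T)$. A subsequence of $R_\e$ converges in $L^1(\Omega_T)$ to some $R_0$.
\end{proposition}
\begin{proof}
By \eqref{Sbar}, \eqref{grad} and the trace theorem on a cell,
\[
\int_{\Omega_T}\fint_{\Gamma_{R_\e(t,x)}}|\T S_\e-\bar S_\e|^2+|1-\T\chi_\e|^2\le C\e^2 .
\]
Where $\chi_\e>0$, we have $I(c_\e)=I(S_\e^2/\chi_\e^2)$. Therefore $I(\T c_\e)-I(\bar S_\e^2)\to0$ in measure on the unfolded surfaces. Since $g$ is bounded and Lipschitz, $r_\e\to0$ in $L^1$.

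Write $\delta_af=f(\cdot,\cdot+a)-f$. Gronwall's lemma, applied for each $x$, gives
\[
|\delta_aR_\e(t,x)|\le C|\delta_aR_\e^\ini(x)|+C\int_0^T\min\{1,|\delta_aI(\bar S_\e^2)|\}+|\delta_ar_\e|\,dt' .
\]
By (A4), $R_\e$ is equicontinuous in space. As $R_\e$ and $\partial_tR_\e$ are bounded, Lemma~\ref{lem:comp} applies.
\end{proof}

The next result identifies the weight $e^{-z\tau_\e}$.

\begin{proposition}\label{prop:eq}
The function
\[
\Delta_\e=|\bar S_\e^2-\bar u_\e|+\|\T\tau_\e-\Psi(\bar u_\e,R_\e)\|_{L^2(Y)}+\|\T c_\e-c^\eq(\bar u_\e,R_\e)\|_{L^2(Y)}
\]
tends to zero in measure on $\Omega_T$.
\end{proposition}
\begin{proof}
Let $e_\e$ be $\e^2$ times the integrand in \eqref{grad}. Define
\begin{align*}
a_\e(t,x)&=\int_{\R^n}e^{-|y|}\,\T e_\e\,dy+\sum_{k\in\Z^n}e^{-|k|}\,|R_\e(t,x+\e k)-R_\e(t,x)|,\\
b_\e(t,x)&=|\bar S_\e|^2+\int_{\R^n}e^{-|y|}\,\e^2\,\T|\nabla\tau_\e|^2\,dy .
\end{align*}
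By Corollary~\ref{cor:grad} and Proposition~\ref{prop:R}, $a_\e\to0$ in $L^1(\Omega_T)$, and $b_\e$ is bounded in $L^1(\Omega_T)$.

Suppose that the claim fails. By Chebyshev's inequality, there are then $\delta>0$, a subsequence and points $(t_\e,x_\e)$ at which $\Delta_\e\ge\delta$, $a_\e\to0$ and $b_\e\le C$. We may choose $t_\e$ such that \eqref{poisson} holds at that time. Consider the unfolded functions at these points as functions of $y\in\R^n$, and denote them by $c,\phi,S,\chi,\tau,\Phi$. Denote the unfolded sets by $\B$ and $\G$.

Along a further subsequence, the radius of each grain tends to one and the same number $R$. Moreover,
\[
\tilde S\to S_*\ \text{ and }\ \tilde\chi\to1\ \text{ in }H^1_{\rm loc}(\R^n),\qquad\tilde\tau\to\tau_*\ \text{ weakly in }H^1_{\rm loc}(\R^n)\text{ and a.e.}
\]
Here $S_*$ is constant and $|\tau_*|\le\tau_0+1$ on $\cO_R$. By \eqref{factor}, $u_*=S_*^2$ belongs to $\cN$, so $\bar S_\e^2$ and $\bar u_\e$ both tend to $u_*$. Since $\tilde S$ converges in $L^4_{\rm loc}$ and $\one_\B(1+|c|)\to0$ in $L^2_{\rm loc}$, \eqref{factor} also gives
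\[
c\to\one_{\cO_R}u_*e^{-z\tau_*}\quad\text{in }L^2_{\rm loc}(\R^n).
\]

Test the rescaled Poisson equation with $\chi\varphi$, where $\varphi\in C_c^\infty(\R^n)$:
\[
\int\chi\nabla\phi\cdot\nabla\varphi+\int\varphi\,\nabla\phi\cdot\nabla\chi=\int(z\cdot c)\chi\varphi+\int_{\text{walls}}\sigma\chi\varphi .
\]
Because $a_\e\to0$, we have
\begin{align*}
\chi\nabla\phi-\nabla\tau=\one_\G\big(\nabla\Phi-(1-\chi)\nabla\phi\big)&\to0\quad\text{in }L^2_{\rm loc},\\
|\nabla\phi\cdot\nabla\chi|\le\one_{\B\cap\G}|\nabla\phi||\nabla\chi|&\to0\quad\text{in }L^1_{\rm loc}.
\end{align*}
The traces of $\chi$ tend to $1$. Hence $\tau_*$ is a bounded weak solution of \eqref{PB} on $\cO_R$ with $u=u_*$. By Lemma~\ref{lem:PB}(i), $\tau_*=\Psi(u_*,R)$. By Lemma~\ref{lem:PB}(ii), $\Delta_\e(t_\e,x_\e)\to0$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:strong}
Under the hypotheses of Theorem~\ref{thm:hom}, there is $u_0:\Omega_T\to\cN$ with $\sqrt{u_0}\in L^\infty L^2\cap L^2H^1$ such that, along a subsequence,
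\begin{gather*}
\T\tilde S_\e\to\sqrt{u_0}\quad\text{and}\quad\T\tau_\e\to\Psi(u_0,R_0)\quad\text{in measure},\\
\T c_\e\to c^\eq(u_0,R_0)\quad\text{in }L^1(\Omega_T\times Y).
\end{gather*}
Moreover, $\partial_tR_\e\to\partial_tR_0=g(I(u_0),R_0)$ in $L^1(\Omega_T)$, and $R_0(0)=R^\ini$.
\end{proposition}
\begin{proof}
Let $m_\e=\int_Y\T c_\e\,dy$. This sequence is uniformly integrable. By Proposition~\ref{prop:eq}, $m_\e-m(\bar u_\e,R_\e)\to0$ in measure. Since $m$ is continuous, $m_\e$ is equicontinuous in space.

The control in time comes from the conservation law. For $\varphi\in C^\infty(\Omega)$, \eqref{weak} and Lemma~\ref{lem:UI} bound $\int_\Omega c_{\e,i}\varphi$ in $W^{1,1}(0,T)$. This integral differs from $\int_\Omega m_{\e,i}\varphi$ by $O(\e)$. By Lemma~\ref{lem:comp}, $m_\e\to m_0$ in $L^1$.

We may assume that $m_\e\to m_0$, $R_\e\to R_0$ and $\Delta_\e\to0$ almost everywhere. At such a point $m(\bar u_\e,R_\e)\to m_0$. The $\theta_i$ are bounded below, so $\bar u_\e$ is bounded. Each of its limit points solves $m(u,R_0)=m_0$, and by Lemma~\ref{lem:PB}(iii) there is only one. Hence $\bar u_\e\to u_0$ and $\bar S_\e\to\sqrt{u_0}$ almost everywhere.

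The stated convergences follow from \eqref{Sbar}, Propositions~\ref{prop:R} and~\ref{prop:eq}, Lemma~\ref{lem:PB}(ii) and Vitali's theorem. The regularity of $\sqrt{u_0}$ follows from Corollary~\ref{cor:grad}.
\end{proof}

The gradient of $\Phi_\e$ is controlled only on $\G_\e$. Nevertheless, its limit has the usual form. Let $\one_0$ be the indicator function of $\{y\in Y^*_{R_0(t,x)}\}$. The unfolded indicator function of the pore space tends to $\one_0$ in measure.

\begin{lemma}\label{lem:Phi}
There are $\Phi_0\in L^2H^1$ and $\Phi_1\in L^2(\Omega_T;H^1_\per(Y))$ such that, along a subsequence, $\T(\chi_\e\nabla\Phi_\e)\rightharpoonup\one_0(\nabla\Phi_0+\nabla_y\Phi_1)$ in $L^2(\Omega_T\times Y)$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the space of all fields of this form. Integration along the coordinate lines that miss $B_{\rmax}(0)$ gives
\[
|\xi|^2\le C\int_{Y_R^*}|\xi+\nabla_y\eta|^2\quad\text{for }\xi\in\R^n\text{ and periodic }\eta .
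\]
Together with Lemma~\ref{lem:ext}, this shows that $\mathcal H$ is closed in $L^2$, and hence weakly closed. Let $\Xi$ be the weak limit of $\T(\chi_\e\nabla\Phi_\e)$.

Let $\bar\Phi_\e(t)$ be the smallest median of $\Phi_\e(t)$ on $\Oe(t)$. For $L\in\mathbb N$, let $T_L$ be the truncation at $\pm L$, and put $f_\e^L=\chi_\e T_L(\Phi_\e-\bar\Phi_\e)$. Then
\[
\nabla f_\e^L=\one_{\{|\Phi_\e-\bar\Phi_\e|<L\}}\,\chi_\e\nabla\Phi_\e+T_L(\Phi_\e-\bar\Phi_\e)\nabla\chi_\e .
\]
By \eqref{grad}, the first term is bounded in $L^2$ uniformly in $L$. The second has $L^2$-norm at most $CL$. It is supported in $\B_\e$, so its $L^1$-norm is at most $CL\e$. By Appendix~\ref{app:unf}(i), applied to $\tilde f_\e^L$, along a diagonal subsequence $\T\nabla f_\e^L\rightharpoonup\Xi_L\in\mathcal H$. Moreover, $\|\Xi_L\|_{L^2}\le C$ uniformly in $L$.

The positive and negative parts of $f_\e^L(t)$ each vanish on at least half of $\Oe(t)$. Poincar\'e's inequality in $L^1$ for their extensions gives $\|f_\e^L\|_{L^1(\Omega_T)}\le C(1+L\e)$. So the set $\{|\Phi_\e-\bar\Phi_\e|\ge L\}$ has measure at most $C/L+C\e$. By the Cauchy--Schwarz inequality, $\|\Xi-\Xi_L\|_{L^1}\le CL^{-1/2}$. Hence $\Xi_L\rightharpoonup\Xi$ in $L^2$, and $\Xi\in\mathcal H$.
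\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}
Write $c^0=c^\eq(u_0,R_0)$ and $\Psi_0=\Psi(u_0,R_0)$. Products are passed to the limit by Appendix~\ref{app:unf}(iii).

\medskip\noindent\emph{Step 1: the driving forces.} By Appendix~\ref{app:unf}(i), $\T\nabla\tilde S_\e\rightharpoonup\nabla\sqrt{u_0}+\nabla_yS_1$ for some periodic $S_1$. Outside $\B_\e$, \eqref{gauge} reads
\[
F_{\e,i}=e^{-z_i\tau_\e/2}\big(2\nabla S_{\e,i}+z_iS_{\e,i}\,\chi_\e\nabla\Phi_\e\big).
\]
Every term is bounded in $L^2$, and $|\B_\e|\to0$. Proposition~\ref{prop:strong} and Lemma~\ref{lem:Phi} give
\[
\T F_{\e,i}\rightharpoonup\one_0e^{-z_i\Psi_0/2}\big(2\nabla\sqrt{u_{0,i}}+2\nabla_yS_{1,i}+z_i\sqrt{u_{0,i}}(\nabla\Phi_0+\nabla_y\Phi_1)\big).
\]
On $\{u_{0,i}>0\}$ put
\[
\eta_i=2S_{1,i}/\sqrt{u_{0,i}}+z_i\Phi_1,\qquad d_i=z_iE-\nabla\mu_i-\nabla_y\eta_i ,
\]
and put $d_i=0$ elsewhere. Since $\T\sqrt{c_\e}\to\sqrt{c^0}$ in $L^2$, we obtain
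\begin{equation}\label{forces}
\T(\sqrt{c_{\e,i}}\,H_{\e,i})\rightharpoonup c_i^0d_i\quad\text{in }L^1(\Omega_T\times Y).
\end{equation}

\medskip\noindent\emph{Step 2: the transport equations.} By Appendix~\ref{app:unf}(ii), $\T v_\e\rightharpoonup w$ in $L^2(\Omega_T;H^1(Y))$, where $w$ is periodic in $y$. We have $\nabla_y\cdot w=0$, and $w=0$ in $B_{R_0}(0)$. The weak limit $v^*=\int_Yw\,dy$ of $v_\e$ is solenoidal. By \eqref{flux}, \eqref{forces} and Lemma~\ref{lem:UI},
\[
\T j_{\e,i}\rightharpoonup j_i^0:=c_i^0(w+D_id_i)\quad\text{in }L^1(\Omega_T\times Y).
\]
Put $j_i^*=\int_Yj_i^0\,dy$. By \eqref{ode}, the right-hand side of \eqref{weak} equals $\beta\alpha_i\int_{\Omega_T}|\Gamma_{R_\e}|\partial_tR_\e\,\varphi+O(\e)$. Passing to the limit in \eqref{weak} gives \eqref{macroa} with initial value $m^\ini$. Equation \eqref{macrob} is part of Proposition~\ref{prop:strong}.

Now use $\e\varphi(t,x)\eta(x/\e)$ in \eqref{weak}, with $\eta$ smooth and periodic. In the limit, $\int_Yj_i^0\cdot\nabla_y\eta\,dy=0$ for a.e.\ $(t,x)$. This is the weak form of the equation for $\eta_i$ in \eqref{cell}, including its boundary condition.

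\medskip\noindent\emph{Step 3: the Stokes equation.} If $\lambda=0$, then $w=0$ and we take $p_0=0$. Let $\lambda=1$. The force in \eqref{stokes} differs from $h+\sum_i\sqrt{c_{\e,i}}H_{\e,i}$ by the gradient of $\sum_ic_{\e,i}$. For $b\in C_c^\infty(\R^n)^n$ define
\[
\mathcal R_\e[b](t,x)=\int_{\R^n}\nabla_y\T v_\e:\nabla b-\T\Big(h+\sum_i\sqrt{c_{\e,i}}H_{\e,i}\Big)\cdot b\,dy .
\]
By \eqref{forces}, it converges weakly in $L^1(\Omega_T)$ to
\[
\mathcal R[b]=\int_{\R^n}\nabla_yw:\nabla b-\Big(h+\sum_ic_i^0d_i\Big)\cdot b\,dy .
\]

Let $R'<\frac12$ be rational, and let $b$ be solenoidal with support in $\cO_{R'}$. By \eqref{stokes}, $\mathcal R_\e[b](t,x)=0$ whenever the finitely many cells that meet the support of $b$ have radii below $R'$. On $\{R_0<R'\}$, this fails only on a set whose measure tends to zero. So $\mathcal R[b]=0$ a.e.\ on $\{R_0<R'\}$. Using countably many $b$, we find that for a.e.\ $(t,x)$ the functional $\mathcal R$ vanishes on all solenoidal fields in $C_c^\infty(\cO_{R_0})^n$.

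By de Rham's theorem \cite[Chapter~III]{Ga}, $\mathcal R[b]=\int\Pi\,\nabla\cdot b$ for $b\in C_c^\infty(\cO_{R_0})^n$, with $\Pi$ square integrable on bounded parts of $\cO_{R_0}$. The gradient of $\Pi$ is periodic and $\cO_{R_0}$ is connected. Hence $\Pi=\xi(t,x)\cdot y+\pi$ with $\pi$ periodic.

It remains to show that $\xi$ is a gradient. Fix $\varrho\in C_c^\infty(Y^*_{\rmax})$ with integral one. Since $\cO_{\rmax}$ is connected, there are $b_l\in C_c^\infty(\cO_{\rmax})^n$ with $\nabla\cdot b_l=\varrho-\varrho(\cdot-e_l)$, for $l=1,\dots,n$ \cite[Chapter~III]{Ga}. Then $\mathcal R[b_l]=-\xi_l$, so $\xi\in L^1(\Omega_T)$.

Let $\varphi(t,x)$ be a smooth solenoidal field. Let $\varphi_{k,l}(t)$ be the mean of $\varphi_l$ over the face between the cells $k$ and $k+e_l$. By the divergence theorem, $\sum_l(\varphi_{k,l}-\varphi_{k-e_l,l})=0$. Therefore $\sum_{k,l}\varphi_{k,l}(t)\,b_l(x/\e-k)$ is solenoidal and admissible in \eqref{stokes}. Testing with it and letting $\e\to0$ gives $\int_{\Omega_T}\xi\cdot\varphi=0$. Hence $\xi=\nabla p_0$ with $p_0\in L^1W^{1,1}$.

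\medskip\noindent\emph{Step 4: the Onsager relations.} By Steps 2 and 3, for a.e.\ $(t,x)$ the functions $(w,\pi,\eta_i)$ solve \eqref{cell} at the state $(u_0,R_0)$, with $\xi_0=h-\nabla p_0$ and $\xi_i=z_iE-\nabla\mu_i$. Uniqueness in Lemma~\ref{lem:M} gives \eqref{macroc}.\qed

\appendix
\section{Auxiliary results}

The first lemma is standard. It follows by scaling from one cell; see \cite{CS} for the extension. The constants are uniform in the radii because the maps $\psi(R;\cdot)$ are uniformly smooth.

\begin{lemma}\label{lem:ext}
There is a linear extension $f\mapsto\tilde f$ from $\Oe(t)$ to $\Omega$ which preserves constants and satisfies, on each cell and for $p\in\{1,2\}$,
\[
\|\tilde f\|_{L^p}\le C\|f\|_{L^p},\qquad\|\nabla\tilde f\|_{L^p}\le C\|\nabla f\|_{L^p}.
\]
Moreover, $\e\|f\|_{L^1(\Ge(t))}\le C(\|f\|_{L^1}+\e\|\nabla f\|_{L^1})$, and $\|v\|_{L^2}\le C\e\|\nabla v\|_{L^2}$ for $v\in H^1_0(\Oe(t))$.
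\end{lemma}

\begin{lemma}\label{lem:PB}
Let $u\in\cN$ and $R\in[\rmin,\rmax]$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Problem \eqref{PB} has exactly one bounded weak solution on $\cO_R$. It is periodic, and $|\Psi|\le C$ with $C$ independent of $u$ and $R$.
\item The zero extensions of $\Psi$ and $c^\eq$ depend continuously on $(u,R)$ in $L^2(Y)$.
\item The map $u\mapsto m(u,R)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $P(t)=\sum_iz_iu_ie^{-z_it}$. Comparing term by term and using $z\cdot u=1$, we get $P(t)\le e^{-t}$ for $t\ge0$ and $P(t)\ge e^{-t}$ for $t\le0$. By \eqref{barrier}, $G^--C$ and $G^++C$ are ordered periodic sub- and supersolutions, for a constant $C$ independent of $u$ and $R$. A periodic solution therefore lies between them.

Let $f$ be the difference of two bounded solutions. On the range of these solutions, $P'\le-\kappa$ for some $\kappa>0$. Testing with $\zeta^2f$ gives $\kappa\int\zeta^2f^2\le\int|\nabla\zeta|^2f^2$ for compactly supported Lipschitz $\zeta$. By approximation this holds for $\zeta=e^{-\delta|y|}$. Taking $\delta^2<\kappa$ gives $f=0$.

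(ii) If $(u^j,R^j)\to(u,R)$, the extensions $\tilde\Psi(u^j,R^j)$ are bounded in $H^1_\per(Y)$. Every limit point solves \eqref{PB} for $(u,R)$, so (i) applies.

(iii) Suppose $m(u,R)=m(u',R)$. Let $c,c'$ be the corresponding concentrations and $\Psi,\Psi'$ the potentials. The same species vanish in $u$ and $u'$. For the others, $\log c_i-\log c_i'+z_i(\Psi-\Psi')$ is constant, and $c_i-c_i'$ has integral zero. Multiply these two functions, integrate, sum over $i$ and use \eqref{PB}:
\[
\sum_i\int_{Y_R^*}(c_i-c_i')(\log c_i-\log c_i')+\int_{Y_R^*}|\nabla(\Psi-\Psi')|^2=0 .
\]
Hence $c=c'$, and so $u=u(c)=u(c')=u'$.
\end{proof}

The following argument is the one used in \cite{AMP}.

\begin{lemma}\label{lem:M}
Problem \eqref{cell} has a weak solution, which is unique up to constants in $\pi$ and $\eta_i$. The tensor $M$ is symmetric and nonnegative. It is positive definite if $\lambda=1$ and all $u_i>0$.
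\end{lemma}
\begin{proof}
For $\lambda=0$ we have $w=0$, and the equations for the $\eta_i$ decouple. For $\lambda=1$, test with $w$ and $\eta_i$. The coupling terms $\int c_i^\eq w\cdot\nabla\eta_i$ cancel, leaving the coercive form $\int|\nabla w|^2+\sum_iD_ic_i^\eq|\nabla\eta_i|^2$. The Lax--Milgram lemma applies.

Testing the problems for $\xi$ and $\xi'$ against each other gives
\[
\xi'\cdot M\xi=\int_{Y_R^*}\nabla w:\nabla w'+\sum_iD_ic_i^\eq\,d_i\cdot d_i' .
\]
Suppose that $\lambda=1$, all $u_i>0$ and $\xi\cdot M\xi=0$. Then $\xi_i=\nabla\eta_i$ and $\xi_0=\nabla\pi$, with periodic functions on the connected set $\cO_R$. This forces $\xi=0$.
\end{proof}

\section{Two-scale convergence and unfolding}\label{app:unf}
For $x\in\e(k+Y)$ and $y\in\R^n$, put $\T f(t,x,y)=f(t,\e k+\e y)$. On $\Omega_T\times Y$, the function $\T f$ has the same distribution as $f$. So $\T$ preserves integrals and uniform integrability. Also $\nabla_y\T f=\e\T\nabla f$. For $l\in\Z^n$ we have $\T f(t,x,y+l)=\T f(t,x+\e l,y)$. Hence convergence in $L^p(\Omega_T\times Y)$, weak or strong, implies the same convergence to the periodic extension for $y$ in any bounded set.

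We use the following facts. The first two hold along subsequences and can be found in \cite{CDG}. The third follows from Egorov's theorem.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $f_\e\rightharpoonup f_0$ in $L^2(0,T;H^1(\Omega))$, then $\T\nabla f_\e\rightharpoonup\nabla f_0+\nabla_yf_1$ in $L^2(\Omega_T\times Y)$ for some $f_1\in L^2(\Omega_T;H^1_\per(Y))$.
\item If $f_\e\in L^2(0,T;H^1(\Omega))$, and $f_\e$ and $\e\nabla f_\e$ are bounded in $L^2(\Omega_T)$, then $\T f_\e$ converges weakly in $L^2(\Omega_T;H^1(Y))$ to a function that is periodic in $y$.
\item If $a_\e\to a$ in measure, $b_\e\rightharpoonup b$ in $L^2$, and $a_\e b_\e$ is uniformly integrable, then $a_\e b_\e\rightharpoonup ab$ in $L^1$.
\end{enumerate}

\end{document}
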